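# A short proof of the square function characterization of Jacobi potential spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langowski characterized the Jacobi potential spaces by fractional square functions, for all parameters α, β > −1. We give a short proof of this theorem and of the weighted inequalities behind it. It uses the Jacobi differential equation and the general Calderón–Zygmund theorem. It needs no formula or estimate for the Poisson or heat kernel, no transplantation theorem, and no case distinction at the parameter value −1/2.

## 1. The theorem

Fix α, β > −1. On $(0,\pi)$ put
$$
\Psi(\theta)=\Big(\sin\frac\theta2\Big)^{\alpha+1/2}\Big(\cos\frac\theta2\Big)^{\beta+1/2},\qquad \rho=\Psi^2,\qquad d\mu=\rho\,d\theta .
$$
Let $P_n(\theta)$ be the Jacobi polynomial of degree $n$ in $\cos\theta$, normalized in $L^2(\mu)$. The functions $\phi_n=\Psi P_n$ form an orthonormal basis of $L^2(0,\pi)$. With $\tau=(\alpha+\beta+1)/2$ and $\nu_n=|n+\tau|$, the Jacobi equation has the two equivalent forms
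$$
-(\rho P_n')'=(\nu_n^2-\tau^2)\rho P_n,\qquad L\phi_n:=-\phi_n''+Q\phi_n=\nu_n^2\phi_n, \tag{1}
$$
where
$$
Q=\frac{4\alpha^2-1}{16\sin^2(\theta/2)}+\frac{4\beta^2-1}{16\cos^2(\theta/2)} .
$$

Write $L^p=L^p((0,\pi),d\theta)$. The admissible exponents form the interval
$$
E=\{1<p<\infty:\ \Psi\in L^p\cap L^{p'}\},
$$
called $E(\alpha,\beta)$ in [L]. If $\Psi f\in L^1$, let $a_n(f)=\int_0^\pi f\phi_n\,d\theta$.

For $p\in E$ and $\gamma>0$, the *potential space* $\mathcal L^{p,\gamma}$ is the image of $L^p$ under $L^{-\gamma/2}$ if $\tau\ne0$, and under $(1+L)^{-\gamma/2}$ if $\tau=0$. The norm of $f$ is the $L^p$ norm of its preimage. That these operators extend to bounded injections of $L^p$ is reproved in Section 5.

For $\kappa\in\{0,1\}$ set
$$
\omega_n=\nu_n+\kappa,\qquad U_tf=\sum_n e^{-t\omega_n}a_n(f)\phi_n .
$$
Thus $U_t$ is the Poisson semigroup if $\kappa=0$, and $e^{-t}$ times that semigroup if $\kappa=1$. For $s>0$, and for integers $k>\gamma>0$, define
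$$
\mathfrak g^s f=\|t^s\partial_t^sU_tf\|_{L^2(dt/t)},\qquad 
\mathfrak g^{\gamma,k}f=\|t^{k-\gamma}\partial_t^kU_tf\|_{L^2(dt/t)} .
$$
The fractional derivative is
$$
\partial_t^sF(t)=\frac1{\Gamma(l-s)}\int_0^\infty F^{(l)}(t+y)\,y^{l-s-1}dy,\qquad l=\lfloor s\rfloor+1 .
$$
It sends $e^{-t\omega}$ to $(-1)^l\omega^se^{-t\omega}$. It can be applied termwise, because $\|P_n\|_\infty$ and $a_n(f)$ grow at most polynomially by (3) below.

**Theorem 1** (Langowski). *Let α, β > −1 and $\kappa\in\{0,1\}$.*

**(a)** *Let $p\in E$ and $0<\gamma<k$ with $k\in\mathbb N$. If $\alpha+\beta=-1$, assume $\kappa=1$. Then $f\in\mathcal L^{p,\gamma}$ if and only if $f\in L^p$ and $\mathfrak g^{\gamma,k}f\in L^p$. In that case*
$$
\|f\|_{\mathcal L^{p,\gamma}}\simeq\|\mathfrak g^{\gamma,k}f\|_p .
$$

**(b)** *For $p\in E$, $s>0$ and $f\in L^p$,*
$$
\|f\|_p\simeq\|\mathfrak g^sf\|_p+\mathbf 1_{\{\omega_0=0\}}|a_0(f)| .
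$$

**(c)** *For $s>0$, the square function of the polynomial expansion, $f\mapsto\Psi^{-1}\mathfrak g^s(\Psi f)$, is bounded on $L^p(w\,d\mu)$ for $1<p<\infty$ and $w\in A_p(\mu)$. It is of weak type $(1,1)$ with respect to $w\,d\mu$ for $w\in A_1(\mu)$.*

Here $A_p(\mu)$ is the Muckenhoupt class. Part (a) is the main characterization, Theorems 4.1 and 4.7 of [L]. Part (b) contains Theorems 4.3 and 6.1, and part (c) contains Theorem 6.3. The separate results in Sections 3 and 5 of [L] are not considered here.

### Previous proofs

Fractional square functions go back to Segovia and Wheeden [SW]. The proof in [L] follows the scheme of Betancor et al. [B]. Its core is a Calderón–Zygmund estimate derived from the Poisson kernel bounds of Nowak, Sjögren and Szarek [NS, NSS]. Those bounds come from the Dijksma–Koornwinder product formula and an extension of the resulting kernel representation, with four parameter regimes. The case α + β = −1 also uses Muckenhoupt's multiplier–transplantation theorem [M].

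Almeida et al. [A] proved (a) with $\kappa=0$ for variable exponents, assuming α, β ≥ −1/2 and α + β ≠ −1.

There are also general theories of multipliers and function spaces for operators with Gaussian heat kernel bounds [DSY, KP, BBD]. For the Jacobi operator, such bounds were proved in [CKP] from a Poincaré inequality and the theory of Dirichlet spaces.

### What is new

The contribution is the proof. It replaces the kernel theory above by two energy computations, one for the equation (1) and one for the wave equation (Lemmas 2 and 3). Taylor's formula then gives the Calderón–Zygmund estimates for all Hilbert-valued Mikhlin multipliers at once. This covers all fractional orders, both semigroups and the potential operators.

A single duality argument, applied to coefficient sequences, gives both the lower bound in (b) and membership in $\mathcal L^{p,\gamma}$ in (a). It replaces the comparison of different orders, the maximal theorem and the weak compactness argument used in [L].

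The individual techniques are classical. Estimating kernels through finite propagation speed is due to Cheeger, Gromov and Taylor [CGT]; see also [Si, MM, KP]. The bound (3) is a form of [Sz, Theorem 7.32.2], and we include a direct proof.

## 2. Preliminaries

Implicit constants depend only on α, β and the other fixed parameters. For $0<r\le\pi$ put
$$
B(\theta,r)=(\theta-r,\theta+r)\cap(0,\pi),\qquad V(\theta,r)=\mu(B(\theta,r)),
$$
$$
\rho_r(\theta)=(\theta+r)^{2\alpha+1}(\pi-\theta+r)^{2\beta+1}.
$$
If $\Psi^q$ is integrable, then
$$
\int_{B(\theta,r)}\Psi^q\simeq r\rho_r(\theta)^{q/2};\qquad\text{in particular}\quad V(\theta,r)\simeq r\rho_r(\theta). \tag{2}
$$
Indeed, we may assume $r\le\pi/4$ and, by symmetry, $\theta\le\pi/2$. Then we integrate a power of the variable, separately for $r\le\theta/2$ and $r>\theta/2$. By (2), $\mu$ is doubling.

For $p\in E$, the space $S=\operatorname{span}\{\phi_n\}$ is dense in $L^p$: given $f\in C_c(0,\pi)$, approximate $f/\Psi$ uniformly by polynomials in $\cos\theta$. Since also $p'\in E$, a function in $L^p$ is determined by its coefficients.

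Throughout, $\mathcal H$ is a separable Hilbert space with norm $|\cdot|$. We quote one standard theorem, which [L] also uses. See [RRT, RT], or the statement in [ST, Theorem 3.2].

**Calderón–Zygmund theorem.** *Let $Tf(\theta)=\int K(\theta,\varphi)f(\varphi)\,d\mu(\varphi)$, where $K$ is a bounded $\mathcal H$-valued $C^1$ kernel. Suppose that $T:L^2(\mu)\to L^2(\mu;\mathcal H)$ has norm at most $C_0$, and that*
$$
|K|+r|\partial_\theta K|+r|\partial_\varphi K|\le \frac{C_0}{V(\theta,r)},\qquad r=|\theta-\varphi|>0. \tag{CZ}
$$
*Then $f\mapsto|Tf|$ is bounded on $L^p(w\,d\mu)$ for $1<p<\infty$ and $w\in A_p(\mu)$. It is of weak type $(1,1)$ with respect to $w\,d\mu$ for $w\in A_1(\mu)$. The bounds depend only on $C_0,\mu,p,w$.*

## 3. Two energy computations

Fix an integer $M>2\max(\alpha,\beta)+5$. Note that $\rho P_n'$ vanishes at both endpoints, because $P_n'$ contains the factor $\sin\theta$.

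**Lemma 2.** *With $N=n+1$,*
$$
P_n(\theta)^2+N^{-2}P_n'(\theta)^2\lesssim 1/\rho_{1/N}(\theta). \tag{3}
$$
*Consequently, for $0<r\le\pi$,*
$$
\sum_{n\ge0}\frac{P_n(\theta)^2+r^2P_n'(\theta)^2}{(1+r\nu_n)^{M}}\lesssim\frac1{V(\theta,r)} . \tag{4}
$$

*Proof.* The case $n=0$ of (3) is trivial. Let $n\ge1$ and drop the index, so that $\nu>1/2$, $\nu\simeq N$ and $0<\nu^2-\tau^2\le\nu^2$. Put $\varepsilon=\delta/\nu$, where $0<\delta\le1/4$ is fixed below.

Integrating the first equation in (1) from $0$ gives
$$
|P'(\theta)|\le\frac{\nu^2}{\rho(\theta)}\int_0^\theta|P|\,d\mu\le C\nu^2\theta\max_{[0,\varepsilon]}|P|,\qquad 0<\theta\le\varepsilon .
$$
Hence $\max_{[0,\varepsilon]}|P|\le|P(\varepsilon)|+C\delta^2\max_{[0,\varepsilon]}|P|$. The same argument applies at $\pi$. Fix $\delta=\delta(\alpha,\beta)$ so that $C\delta^2\le1/2$ at both ends. Then $|P|+|P'|/\nu\lesssim|P(\varepsilon)|$ on $(0,\varepsilon]$, and likewise near $\pi$. So it suffices to prove (3) on $J=[\varepsilon,\pi-\varepsilon]$, where $\rho_{1/N}\simeq\rho$.

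Let $W=\phi^2+\nu^{-2}\phi'^2$. By (1),
$$
|W'|=2\nu^{-2}|Q\phi\phi'|\le\nu^{-1}|Q|\,W .
$$
Since $\int_J|Q|\lesssim\nu$, Gronwall's inequality gives $\max_JW\lesssim\min_JW\le\int_JW$. On $J$ we have $|\Psi'/\Psi|\lesssim\nu$, so
$$
W\simeq\rho\,(P^2+\nu^{-2}P'^2).
$$
The right side has integral at most $2$, because $\int P'^2d\mu=\nu^2-\tau^2$ by (1). Thus $W\lesssim1$ on $J$, which proves (3).

For (4), assume by symmetry that $\theta\le\pi/2$. The ratio $(\theta+r)/(\theta+1/N)$ lies between $1$ and $Nr$. Therefore $\rho_r(\theta)/\rho_{1/N}(\theta)\lesssim1+(Nr)^{2\alpha+1}$. Also $1+r\nu_n\simeq1+Nr$. By (2) and (3), the left side of (4) multiplied by $V(\theta,r)$ is at most a constant times
$$
r\sum_{N\ge1}\frac{1+(Nr)^{2\alpha+1}}{(1+Nr)^{M-2}}\lesssim\int_0^\infty\frac{1+x^{2\alpha+1}}{(1+x)^{M-2}}\,dx<\infty .\qquad\square
$$

By (3), $\|P_n\|_\infty$ grows at most polynomially. So does the supremum of each derivative, since $P_n$ is a trigonometric polynomial of degree $n$. Hence, whenever $F(\nu_n)\in\mathcal H$ decays rapidly, the symmetric kernel
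$$
K_F(\theta,\varphi)=\sum_nF(\nu_n)P_n(\theta)P_n(\varphi)
$$
is smooth and can be differentiated termwise.

**Lemma 3.** *Let $F:\mathbb R\to\mathcal H$ be an even Schwartz function whose Fourier transform is supported in $[-r,r]$. Then $K_F(\theta,\varphi)=0$ for $|\theta-\varphi|>r$.*

*Proof.* Let $0<b<\pi$ and let $f\in C_c^\infty(b,\pi)$ be real. Repeated integration by parts using (1) shows that $f_n=\int fP_n\,d\mu$ decays rapidly. Thus
$$
u(t,\theta)=\sum_n\cos(t\nu_n)f_nP_n(\theta)
$$
is smooth and even in $\theta$. In particular, $\rho u_\theta\to0$ as $\theta\to0$. Moreover,
$$
\rho\,(u_{tt}+\tau^2u)=(\rho u_\theta)_\theta,\qquad u(0,\cdot)=f,\qquad u_t(0,\cdot)=0 .
$$
For $0\le t<b$ consider
$$
e(t)=\int_0^{b-t}(u_t^2+u_\theta^2+\tau^2u^2)\,\rho\,d\theta .
$$
The $t$-derivative of the integrand is $2(\rho u_\theta u_t)_\theta$. Therefore
$$
e'(t)=-\rho\,\big[(u_t-u_\theta)^2+\tau^2u^2\big]\Big|_{\theta=b-t}\le0 .
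$$
Since $e(0)=0$, we get $e\equiv0$. So $u_t$, and hence $u$, vanishes for $t\ge0$ and $0<\theta<b-t$.

Fourier inversion gives $F(\lambda)=\pi^{-1}\int_0^r\widehat F(t)\cos(t\lambda)\,dt$. For $0<\theta<b-r$ it follows that
$$
\int K_F(\theta,\varphi)f(\varphi)\,d\mu(\varphi)=\frac1\pi\int_0^r\widehat F(t)\,u(t,\theta)\,dt=0 .
$$
As $b$ and $f$ are arbitrary, $K_F(\theta,\varphi)=0$ for $\varphi>\theta+r$. Symmetry finishes the proof. $\square$

## 4. Multipliers

Call $m:[0,\infty)\to\mathcal H$ a *symbol* if it is $C^M$ on $(0,\infty)$ and
$$
[m]:=|m(0)|+\max_{0\le j\le M}\ \sup_{\lambda>0}\lambda^j|m^{(j)}(\lambda)|<\infty .
$$

**Proposition 4.** *If $m$ is a symbol with bounded support, then $K_m$ satisfies* (CZ) *with $C_0=C(\alpha,\beta)\,[m]$.*

*Proof.* Assume $[m]=1$ and extend $m$ evenly to $\mathbb R$. Fix an even Schwartz function $\eta$ such that $\widehat\eta$ is supported in $[-\frac12,\frac12]$ and equals $1$ near $0$. Then $\int\eta=1$, and all higher moments of $\eta$ vanish.

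Given $\theta\ne\varphi$, set $r=|\theta-\varphi|$ and
$$
F(\lambda)=\int_{\mathbb R} m(\lambda+y/r)\,\eta(y)\,dy .
$$
This is an even Schwartz function, and $\widehat F=\widehat m\,\widehat\eta(\cdot/r)$ is supported in $[-r/2,r/2]$. By Lemma 3,
$$
K_m=K_{m-F}\quad\text{in a neighbourhood of }(\theta,\varphi). \tag{5}
$$

For all $\lambda>0$ and $z\in\mathbb R$,
$$
\Big|m(\lambda+z)-\sum_{j<M}m^{(j)}(\lambda)\frac{z^j}{j!}\Big|\lesssim\Big|\frac z\lambda\Big|^M .
$$
For $|z|\le\lambda/2$ this is Taylor's formula. For $|z|>\lambda/2$ each term satisfies the bound separately. Put $z=y/r$ and integrate against $\eta$ to get $|F(\lambda)-m(\lambda)|\lesssim(r\lambda)^{-M}$. Since also $|F|+|m|\lesssim1$,
$$
|m(\lambda)-F(\lambda)|\lesssim(1+r\lambda)^{-M},\qquad\lambda\ge0 .
$$
Now (5), the Cauchy–Schwarz inequality and (4) give, at the point $(\theta,\varphi)$,
$$
|K_m|+r|\partial_\theta K_m|+r|\partial_\varphi K_m|\lesssim V(\theta,r)^{-1/2}V(\varphi,r)^{-1/2}.
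$$
Finally, $V(\varphi,r)\simeq V(\theta,r)$ by (2). $\square$

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For an arbitrary symbol $m$ and $R=1,2,\dots$, put
$$
m_R(\lambda)=\chi(\lambda/R)\,m(\lambda),\qquad T_Rf=\sum_nm_R(\nu_n)a_n(f)\phi_n .
$$

**Corollary 5.** *The following hold uniformly in $R$.*

1. *The operators $f\mapsto\Psi^{-1}T_R(\Psi f)$ satisfy the conclusions of the Calderón–Zygmund theorem.*
2. *$\|T_Rf\|_{L^p(\mathcal H)}\lesssim\|f\|_p$ for $p\in E$.*

*In particular, if $m$ is scalar and $p\in E$, there is a bounded operator on $L^p$ that multiplies the $n$th coefficient by $m(\nu_n)$.*

*Proof.* The operator in 1 has kernel $K_{m_R}$, and $[m_R]\lesssim[m]$ by Leibniz's rule. By orthogonality, its $L^2(\mu)$ norm is at most $\sup|m_R|$. So 1 follows from Proposition 4.

For 2, take $w=\Psi^{p-2}$. Then $\|f\|_p=\|f/\Psi\|_{L^p(w\,d\mu)}$. For $B=B(\theta,r)$, (2) gives
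$$
\Big(\int_Bw\,d\mu\Big)^{1/p}\Big(\int_Bw^{1-p'}d\mu\Big)^{1/p'}
=\Big(\int_B\Psi^p\Big)^{1/p}\Big(\int_B\Psi^{p'}\Big)^{1/p'}\simeq\mu(B).
$$
Thus $w\in A_p(\mu)$, and 2 follows from 1.

For the last assertion, let $R\to\infty$ for $f\in S$ and extend by density. $\square$

## 5. Proof of Theorem 1

For $s>0$ and a sequence $c=(c_n)$ of at most polynomial growth, define
$$
u_c(t,\theta)=\sum_n(t\omega_n)^se^{-t\omega_n}c_n\phi_n(\theta),\qquad G_s[c](\theta)=\|u_c(\cdot,\theta)\|_{L^2(dt/t)} .
$$
Write $a(f)=(a_n(f))$. Termwise differentiation gives
$$
\mathfrak g^sf=G_s[a(f)],\qquad\mathfrak g^{\gamma,k}f=G_{k-\gamma}\big[(\omega_n^\gamma a_n(f))\big]. \tag{6}
$$

### Upper bounds

Take $\mathcal H=L^2((0,\infty),dt/t)$ and $\psi(x)=x^se^{-x}$. Let $m(\lambda)\in\mathcal H$ be the function $t\mapsto\psi(t(\lambda+\kappa))$.

Each $x^j\psi^{(j)}(x)$ is $x^se^{-x}$ times a polynomial. By dominated convergence, $m$ is smooth on $(0,\infty)$. By scaling,
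$$
|m^{(j)}(\lambda)|=(\lambda+\kappa)^{-j}\,\|x^j\psi^{(j)}\|_{L^2(dx/x)} .
$$
So $m$ is a symbol.

For each $t$ and $\theta$, we have $T_Rf(\theta)(t)\to u_{a(f)}(t,\theta)$ as $R\to\infty$. Fatou's lemma gives the pointwise bound
$$
\mathfrak g^sf\le\liminf_{R\to\infty}|T_Rf| .
$$
Strong and weak type bounds both pass to a lower limit. Hence Corollary 5 proves (c), and also
$$
\|G_s[a(f)]\|_p\lesssim\|f\|_p,\qquad p\in E. \tag{7}
$$

### Duality

**Proposition 6.** *Let $p\in E$ and $s>0$. A sequence $c$ of at most polynomial growth equals $a(v)$ for some $v\in L^p$ if and only if $G_s[c]\in L^p$. In that case*
$$
\|v\|_p\simeq\|G_s[c]\|_p+\mathbf 1_{\{\omega_0=0\}}|c_0| .
$$

*Proof.* Necessity and the inequality $\gtrsim$ follow from (7) and Hölder's inequality.

Conversely, suppose $G_s[c]\in L^p$ and let $h\in S$. By Cauchy–Schwarz, Hölder and (7) for $p'$,
$$
\int_0^\pi\!\!\int_0^\infty|u_c\,u_{a(h)}|\,\frac{dt}t\,d\theta\lesssim\|G_s[c]\|_p\,\|h\|_{p'} .
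$$
We may therefore integrate in $\theta$ first. For fixed $t$ both series converge in $L^2$, so orthogonality gives
$$
\int_0^\infty\!\!\int_0^\pi u_c\,u_{a(h)}\,d\theta\,\frac{dt}t=\frac{\Gamma(2s)}{4^s}\sum_{\omega_n>0}c_na_n(h).
$$
Only $\omega_0$ can vanish, and $|a_0(h)|\lesssim\|h\|_{p'}$. Thus
$$
\Big|\sum_nc_na_n(h)\Big|\lesssim\big(\|G_s[c]\|_p+\mathbf 1_{\{\omega_0=0\}}|c_0|\big)\|h\|_{p'} .
$$
Since $S$ is dense in $L^{p'}$, the functional $h\mapsto\sum c_na_n(h)$ is given by integration against some $v\in L^p$, with the required norm bound. Taking $h=\phi_n$ gives $a_n(v)=c_n$. $\square$

Part (b) is the case $c=a(f)$.

### The potential spaces

Assume the hypotheses of (a), so that every $\omega_n>0$. Put $\Lambda(\lambda)=\lambda$ if $\tau\ne0$, and $\Lambda(\lambda)=(1+\lambda^2)^{1/2}$ if $\tau=0$. Each of the functions
$$
\Lambda(\lambda)^{-\gamma},\qquad\Big(\frac{\Lambda(\lambda)}{\lambda+\kappa}\Big)^{\gamma},\qquad\Big(\frac{\Lambda(\lambda)}{\lambda+\kappa}\Big)^{-\gamma}
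$$
agrees with a symbol on $\{\nu_n\}$. Indeed, they satisfy the required derivative bounds at infinity. If $\tau=0$, then $\kappa=1$ and they are smooth on $[0,\infty)$. If $\tau\ne0$, then $\min\nu_n>0$ and we can cut them off near $0$. By Corollary 5, all three define bounded operators on $L^p$.

The first operator is the potential operator. It is injective because coefficients determine a function. The other two are inverse to each other. Hence, for $f\in L^p$, the following are equivalent:

- $f\in\mathcal L^{p,\gamma}$;
- $(\Lambda(\nu_n)^\gamma a_n(f))=a(v_0)$ for some $v_0\in L^p$;
- $(\omega_n^\gamma a_n(f))=a(v)$ for some $v\in L^p$.

When they hold, $\|f\|_{\mathcal L^{p,\gamma}}=\|v_0\|_p\simeq\|v\|_p$. By (6) and Proposition 6 with $s=k-\gamma$, the third condition is equivalent to $\mathfrak g^{\gamma,k}f\in L^p$, and then $\|v\|_p\simeq\|\mathfrak g^{\gamma,k}f\|_p$. This proves (a) and completes the proof of Theorem 1. $\blacksquare$

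**Remark.** The argument also recovers the kernel statements [L, Theorem 6.4 and Lemma 6.5]. Take the symbol $m$ used for the upper bounds. For each $t$, the kernels $K_{m_R}(\theta,\varphi)(t)$ converge, together with their first derivatives, to
$$
\sum_n(t\omega_n)^se^{-t\omega_n}P_n(\theta)P_n(\varphi).
$$
By Proposition 4 and Fatou's lemma, this $\mathcal H$-valued kernel satisfies (CZ). It represents the operator $f\mapsto\Psi^{-1}u_{a(\Psi f)}$ for each $t$. Off the support of $f$, the representing integral converges absolutely in $\mathcal H$ by the size estimate.
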